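\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}

\title[Fourier coefficients after a change of variable]{The decay of Fourier coefficients after an absolutely continuous or smooth change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{KO22}, Kozma and Olevskii solved a problem of Luzin by showing that an absolutely continuous change of variable can make the Fourier series of any real continuous function converge uniformly.

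In this article, we determine how fast such a change of variable can make the Fourier coefficients decay. For every bounded function $f$ on the circle, we construct an absolutely continuous homeomorphism $h$ such that $\widehat{f\circ h}(k)=o(|k|^{-1/2})$, and we show that no better rate holds for all continuous functions.

We also find the optimal exponent of decay for diffeomorphisms of class $C^r$. It equals $1/2$ for $1\le r\le 2$, it equals $1/r$ for $2\le r\le 3$, and it remains equal to $1/3$ for all larger $r$, including real analytic diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Let $f$ be a bounded Borel function on the circle $\T=\R/\Z$, with Fourier coefficients
\[
\widehat f(k):=\int_\T f(x)e(-kx)\,dx,\qquad e(x):=e^{2\pi ix}.
\]
These coefficients tend to zero, but they may do so arbitrarily slowly, even when $f$ is continuous. A classical way to improve a Fourier series is to replace $f$ by $f\circ h$, where $h$ is a homeomorphism of $\T$.

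P\'al \cite{Pal14} and Bohr \cite{Boh35} proved that if $f$ is real and continuous, then $h$ can be chosen so that the Fourier series of $f\circ h$ converges uniformly. Kahane and Katznelson \cite{KK83} extended this to compact families of functions. Concerning the size of the coefficients, Sahakian \cite{Sah79} showed that for real continuous $f$ one can achieve
\begin{equation}\label{eq Sahakian}
\widehat{f\circ h}(k)=o\big(|k|^{-1}\big),
\end{equation}
while Olevskii \cite{Ole81} showed that absolute convergence cannot always be achieved. Lebedev \cite{Leb90} studied the rates which are attainable for families of functions.

These theorems impose no regularity on $h$, and Luzin asked whether the homeomorphism in the theorem of P\'al and Bohr can be taken absolutely continuous. Kozma and Olevskii \cite{KO22} proved that it can, by removing the randomness from a random homeomorphism one scale at a time. This leaves the corresponding question for \eqref{eq Sahakian}: which rate of decay can be guaranteed when $h$ is absolutely continuous, or smooth? As far as we know, no rate was previously available for an arbitrary continuous function in any of these classes.

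The closest result concerns sets. Ekstr\"om \cite{Eks16} proved that every Borel subset of $\R$ of Hausdorff dimension $s$ has an image under a $C^r$ diffeomorphism which carries, for each $\varepsilon>0$, a probability measure $\nu$ with
\[
\widehat\nu(\xi)\ll|\xi|^{-s/(2r)+\varepsilon}.
\]
There the measure is chosen in the course of the proof, whereas our function is prescribed. For $s=1$ his exponent is $1/(2r)$, which tends to $0$ as $r$ grows. We shall see that the optimal exponent in our problem never falls below $1/3$.

\subsection{Main results}
All homeomorphisms preserve orientation, and we identify them with increasing functions on $\R$ satisfying $h(x+1)=h(x)+1$. When $r$ is not an integer, $C^r$ denotes the usual H\"older class. Our first result answers the question above for absolutely continuous homeomorphisms.

\begin{thm}\label{thm AC}
Let $f:\T\to\C$ be a bounded Borel function. There exists a homeomorphism $h$ of $\T$ such that $h$ and $h^{-1}$ are absolutely continuous, with derivatives in $L^p$ for all $p<\infty$, and
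\[
\widehat{f\circ h}(k)=o\big(|k|^{-1/2}\big)\qquad\text{as }|k|\to\infty.
\]
\end{thm}

For analytic changes of variable, a family with two parameters is enough. For $t=(t_1,t_2)$ in the disc $D:=\{|t|<1/(2\pi)\}$, we put
\begin{equation}\label{def u_t}
u_t(y):=y+t_1\cos(2\pi y)+t_2\sin(2\pi y),\qquad h_t:=u_t^{-1}.
\end{equation}
Thus $h_t$ is the real analytic diffeomorphism obtained by solving Kepler's equation.

\begin{thm}\label{thm analytic}
Let $f:\T\to\C$ be a bounded Borel function. For almost all $t\in D$ and all $\varepsilon>0$, we have $\widehat{f\circ h_t}(k)=O(|k|^{-1/3+\varepsilon})$.
\end{thm}

\begin{thm}\label{thm Cr}
Let $f:\T\to\C$ be a bounded Borel function and let $2\le r\le 3$. There exists a $C^r$ diffeomorphism $h$ such that $\widehat{f\circ h}(k)=O(|k|^{-1/r+\varepsilon})$ for all $\varepsilon>0$.
\end{thm}

The next theorem shows that Theorem \ref{thm AC} is best possible, as are the exponents in Theorems \ref{thm analytic} and \ref{thm Cr}.

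\begin{thm}\label{thm optimal}
Let $\tau:[1,\infty)\to(0,\infty)$ decrease to $0$. There exists a continuous function $f:\T\to\R$ with the following properties.
\begin{enumerate}
\item If $h$ is a homeomorphism with $h'>0$ on a set of positive measure, in particular if $h$ is absolutely continuous, then $\widehat{f\circ h}(k)$ is not $O(\tau(|k|)|k|^{-1/2})$.
\item If $2\le r\le 3$ and $h$ is a $C^r$ diffeomorphism, then $\widehat{f\circ h}(k)$ is not $O(\tau(|k|)|k|^{-1/r})$.
\end{enumerate}
\end{thm}

Let $\theta(r)$ be the supremum of the numbers $\theta$ such that every continuous $f$ admits a $C^r$ diffeomorphism $h$ with $\widehat{f\circ h}(k)=O(|k|^{-\theta})$. The last three theorems determine this exponent.

\begin{cor}
We have
\[
\theta(r)=\begin{cases}
1/2&\text{if }1\le r\le 2,\\
1/r&\text{if }2\le r\le 3,\\
1/3&\text{if }3\le r\le\infty.
\end{cases}
\]
The exponent for real analytic diffeomorphisms is also $1/3$.
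\end{cor}

\begin{rem}
We do not decide whether the homeomorphism in Theorem \ref{thm AC} can be taken of class $C^1$, nor whether the factor $|k|^\varepsilon$ can be removed from Theorems \ref{thm analytic} and \ref{thm Cr}.
\end{rem}

To prove Theorem \ref{thm AC}, we compose one small perturbation of the identity for each dyadic scale. These come from a random model which acts, on average, exactly as a convolution, and hence damps the high frequencies. Bounding the deviation from this average by a union bound would cost a factor $\sqrt{\log|k|}$. We avoid this loss with the partial colouring method of Spencer \cite{Spe85}, in the form given by Lovett and Meka \cite{LM15}. The idea of selecting a homeomorphism by a discrepancy argument is due to Kozma and Olevskii \cite{KO22}. Theorems \ref{thm analytic} and \ref{thm Cr} combine Plancherel's theorem with the broad and narrow decomposition of Bourgain and Guth \cite{BG11}.

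In Sections \ref{sec step}, \ref{sec AC} and \ref{sec smooth}, we assume without loss of generality that $|f|\le1$.

\section{Estimate of the Fourier coefficients for a single perturbation}\label{sec step}

\subsection{Probabilistic model}
Fix a smooth function $\chi:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Let $\sigma>0$, let $n\ge2$ be an even integer, and let $(\omega_i)_{i\in\Z/n\Z}$ be independent and uniformly distributed on $\T$. On the interval $I_i:=[i/n,(i+1)/n]$, we define
\[
\Theta(x):=\omega_i+\{\omega_{i+1}-\omega_i\}\,\chi(nx-i)\in\T,
\]
where $\{\cdot\}$ is the fractional part. This gives a smooth map $\Theta:\T\to\T$. We put
\[
\delta(x):=\sigma\sin(2\pi\Theta(x)),\qquad \varphi(x):=x+\delta(x).
\]
There is an absolute constant $C_0\geq 1$ such that, for every outcome,
\begin{equation}\label{eq bounds delta}
|\delta|\le\sigma,\qquad|\delta'|\le C_0n\sigma,\qquad|\delta''|\le C_0n^2\sigma.
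\end{equation}
In particular, $\varphi$ is a diffeomorphism if $C_0n\sigma\le1/2$.

Since $\omega_i$ and $\omega_{i+1}-\omega_i$ are independent, $\Theta(x)$ is uniformly distributed for every $x$. Hence, for a bounded Borel function $g$, the average $Ag(x):=\E[g(\varphi(x))]$ satisfies
\begin{equation}\label{eq mean}
\widehat{Ag}(k)=\mu(\sigma k)\,\widehat g(k),\qquad\text{where}\quad \mu(s):=\int_0^1e(s\sin 2\pi\theta)\,d\theta=J_0(2\pi s).
\end{equation}
The standard bound for the Bessel function $J_0$ gives
\begin{equation}\label{eq Bessel}
|\mu(s)|\le\min\big(1,|s|^{-1/2}\big).
\end{equation}

We measure the oscillation of $g$ at scale $\sigma$ by
\[
\beta_\sigma g(x):=\inf_{c\in\C}\ \sup_{J\subset[x-\sigma,x+\sigma]}\frac1\sigma\left|\int_J\big(g(y)-c\big)\,dy\right|,
\]
where $J$ runs over intervals. This quantity is subadditive in $g$, and $\sigma\beta_\sigma g(x)$ is nondecreasing in $\sigma$. If $|g|\le1$, then $\beta_\sigma g\le2$, and taking $J=[x-\sigma,x+\sigma]$ shows that the infimum is attained at some $c$ with $|c|\le2$. Finally, we write
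\[
L(s):=\sqrt{\log(2+|s|)}.
\]

\begin{pro}\label{pro step}
Let $g$ be a Borel function on $\T$ with $|g|\le1$, and assume that $C_0n\sigma\le1/2$. There is an outcome $\varphi$ of the model such that, for all $k\in\Z$,
\[
\left|\widehat{g\circ\varphi}(k)-\mu(\sigma k)\widehat g(k)\right|
\ll n^{-1/2}\big(\|\beta_{2\sigma}g\|_3+n\sigma\big)(1+\sigma|k|)\,L(k/n).
\]
The implied constant is absolute.
\end{pro}

\subsection{Proof of Proposition \ref{pro step}}
The outcome is selected by means of the following lemma.

\begin{lem}\label{lem selection}
Let $\Omega$ be a probability space. For $1\le i\le n$ and $k\in\Z$, let $X_i(\cdot,k):\Omega\to\C$ be measurable, with mean zero and $|X_i(\cdot,k)|\le a_i$. Then there exist $\omega_1,\dots,\omega_n\in\Omega$ such that, for all $k\in\Z$,
\[
\left|\sum_{i=1}^nX_i(\omega_i,k)\right|\ll n^{1/6}\|a\|_3\,L(k/n),
\]
where $\|a\|_3=(\sum_ia_i^3)^{1/3}$ and the implied constant is absolute.
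\end{lem}

\begin{proof}[Proof of Proposition \ref{pro step}]
Put $B:=\beta_{2\sigma}g+n\sigma$. By \eqref{eq mean}, we have to bound $\sum_iY_i(k)$, where
\[
Y_i(k):=\int_{I_i}\big(g(\varphi(x))-Ag(x)\big)e(-kx)\,dx.
\]
The variable $Y_i(k)$ has mean zero and depends only on $\omega_i$ and $\omega_{i+1}$.

Let $J'$ be an interval of length between $\sigma/2$ and $\sigma$, let $x\in J'$, and let $c$ attain the infimum in $\beta_{2\sigma}g(x)$. For an interval $J\subset J'$, we have $\varphi(J)\subset[x-2\sigma,x+2\sigma]$. Hence, by \eqref{eq bounds delta},
\[
\int_J(g\circ\varphi-c)=\int_{\varphi(J)}(g-c)-\int_J(g\circ\varphi-c)\,\delta'\ll\sigma B(x).
\]
This holds for every outcome, so subtracting the expectation gives $\int_J(g\circ\varphi-Ag)\ll\sigma B(x)$. Integrating by parts, we obtain
\[
\int_{J'}(g\circ\varphi-Ag)(x)\,e(-kx)\,dx\ll(1+\sigma|k|)\,\sigma\inf_{J'}B\ll(1+\sigma|k|)\int_{J'}B.
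\]
As $\sigma\le1/n$, we can cut $I_i$ into such intervals $J'$. Therefore, for every outcome,
\begin{equation}\label{eq bound Y}
Y_i(k)\ll(1+\sigma|k|)\int_{I_i}B.
\end{equation}

Let $\E'$ denote integration over the variables $\omega_i$ of odd index, and define
\[
Z_i:=\begin{cases}
\E'[Y_{i-1}+Y_i]&\text{if $i$ is even},\\
Y_{i-1}+Y_i-\E'[Y_{i-1}+Y_i]&\text{if $i$ is odd}.
\end{cases}
\]
Then $\sum_iY_i=\sum_iZ_i$. By \eqref{eq bound Y}, the variables $X_i(k):=Z_i(k)/(1+\sigma|k|)$ are bounded by numbers $a_i\ll\int_{I_{i-1}\cup I_i}B$, and H\"older's inequality gives $\|a\|_3\ll n^{-2/3}\|B\|_3$.

For $i$ even, $X_i$ is a function of $\omega_i$ alone, with mean zero. We choose the variables of even index by Lemma \ref{lem selection}. Once they are fixed, each $X_i$ with $i$ odd is also a function of $\omega_i$ alone, with mean zero, and we choose the remaining variables by the same lemma. Both sums are $\ll n^{-1/2}\|B\|_3L(k/n)$, as required.
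\end{proof}

\subsection{Proof of Lemma \ref{lem selection}}
We use the following partial colouring result.

\begin{lem}[{\cite[Theorem 4]{LM15}}]\label{lem LM}
Let $x\in[-1,1]^s$, let $(w_l)$ be a countable family of vectors in $\R^s$, and let $c_l\ge0$ satisfy $\sum_l\exp(-c_l^2/16)\le s/16$. Then there exists $x'\in[-1,1]^s$, with at least $s/2$ coordinates equal to $\pm1$, such that $|\langle x'-x,w_l\rangle|\le c_l\|w_l\|_2$ for all $l$.
\end{lem}

In \cite{LM15} the family is finite, and the coordinates in question have modulus at least $1-\varepsilon$, for any small $\varepsilon>0$. The form above follows by compactness of the cube.

\begin{lem}\label{lem signs}
For $1\le i\le N$ and $k\in\Z$, let $v_i(k)\in\C$ satisfy $|v_i(k)|\le a_i$. There exist $x_i\in\{\pm1\}$ such that $\sum_ix_iv_i(k)\ll N^{1/6}\|a\|_3L(k/N)$ for all $k\in\Z$.
\end{lem}

\begin{proof}
We start from $x=0$ and repeat the following operation. Let $S=\{i:|x_i|<1\}$ and $s=|S|$. We apply Lemma \ref{lem LM} in $\R^S$ to the real and imaginary parts of the vectors $(v_i(k))_{i\in S}$, with
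\[
c_k^2=16\log\left(\frac{96N}{s}\Big(1+\frac{|k|}N\Big)^2\right).
\]
This is allowed, since $\sum_k(1+|k|/N)^{-2}\le3N$. By H\"older's inequality, these vectors have Euclidean norm at most $s^{1/6}\|a\|_3$. Thus the operation changes $\sum_ix_iv_i(k)$ by
\[
\ll s^{1/6}\sqrt{\log(2N/s)}\;\|a\|_3L(k/N).
\]
It also divides $s$ by at least $2$. Summing over the successive values of $s$ gives the result.
\end{proof}

We pass from signs to general random variables by repeated halving, as in the rounding argument of Lov\'asz, Spencer and Vesztergombi \cite{LSV86}.

\begin{proof}[Proof of Lemma \ref{lem selection}]
Fix $i$ and sample $2^q$ independent points of $\Omega$. By Hoeffding's inequality, the average of $X_i(\cdot,k)$ over the sample exceeds $6a_iL(k)2^{-q/2}$ in modulus with probability at most $4(2+|k|)^{-9}$. These probabilities have sum less than $1$. Since $L(k)\ll_nL(k/n)$, for $q$ large enough there are multisets $\Omega_1,\dots,\Omega_n$ of size $2^q$ such that
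\[
\Sigma(k):=\sum_{i=1}^n\frac1{|\Omega_i|}\sum_{\omega\in\Omega_i}X_i(\omega,k)
\]
satisfies $|\Sigma(k)|\le n^{1/6}\|a\|_3L(k/n)$ for all $k$.

Suppose that the multisets have size $2^p$ with $p\ge1$, and split each of them into pairs. To a pair $(\omega,\omega')$ in $\Omega_i$ we attach
\[
v(k)=2^{-p}\big(X_i(\omega,k)-X_i(\omega',k)\big),\qquad|v(k)|\le2^{1-p}a_i.
\]
Keeping one element of each pair changes $\Sigma(k)$ by $\sum\pm v(k)$, where the signs record our choices. By Lemma \ref{lem signs} with $N=2^{p-1}n$, these choices can be made so that the change is
\[
\ll(2^{p-1}n)^{1/6}\,2^{(p-1)/3}\,2^{1-p}\|a\|_3L(k/n)=2^{-(p-1)/2}n^{1/6}\|a\|_3L(k/n).
\]
We do this for $p=q,q-1,\dots,1$. Each multiset is then reduced to one point, and summing the changes completes the proof.
\end{proof}

\section{Construction of the absolutely continuous change of variable}\label{sec AC}

\subsection{Preliminary lemma}
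The following estimate is a one-dimensional form of a theorem of Dorronsoro \cite{Dor85}. We include the short proof.

\begin{lem}\label{lem square}
Let $g$ be a bounded Borel function on $\T$, and let $g_i$ be the part of its Fourier series with $2^i\le|k|<2^{i+1}$. For all $j\ge0$, we have
\[
\|\beta_{2^{-j}}g\|_2\ll\sum_{i\ge0}2^{-|i-j|/2}\|g_i\|_2.
\]
Consequently, $\sum_{j\ge0}\|\beta_{2^{-j}}g\|_2^2\ll\|g\|_2^2$.
\end{lem}

\begin{proof}
Put $\sigma=2^{-j}$ and $W=[x-\sigma,x+\sigma]$. Taking $c=g_i(x)$ gives $\beta_\sigma g_i(x)\le2\int_W|g_i'|$, so that $\|\beta_\sigma g_i\|_2\ll2^{i-j}\|g_i\|_2$. We use this for $i\le j$.

For $i>j$, let $G_i$ be the primitive of $g_i$ with mean zero. Taking $c=0$, we get
\[
\sigma^2\beta_\sigma g_i(x)^2\le4\sup_W|G_i|^2\ll\frac1\sigma\int_W|G_i|^2+\int_W|G_i||g_i|.
\]
Integrating in $x$ and using $\|G_i\|_2\le2^{-i}\|g_i\|_2$, we find $\|\beta_\sigma g_i\|_2^2\ll2^{j-i}\|g_i\|_2^2$. The first assertion follows by subadditivity, and the second by Young's inequality.
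\end{proof}

\subsection{Definitions}
Let $\rho:=2^{1/10}$ and $e_i:=\|\beta_{2^{-i}}f\|_2$. For $j\ge0$, we define
\[
b_j:=\max_{i\ge0}\ \rho^{-|i-j|}\Big(e_i+\frac1{i+1}\Big).
\]
By construction and by Lemma \ref{lem square},
\begin{equation}\label{eq b_j}
b_j\ge e_j+\frac1{j+1},\qquad b_i\le\rho^{|i-j|}b_j,\qquad\sum_{j\ge0}b_j^2<\infty.
\end{equation}
Fix $j_0\geq 1$ so large that $2^jb_j\ge2$ and $2C_0b_j\le1-\rho^{-1}$ for all $j\ge j_0$. For such $j$, we put $\sigma_j:=2^{-j}$ and choose an even integer $n_j$ with $b_j\le n_j\sigma_j\le2b_j$.

Let $h_{j_0-1}$ be the identity. For $j\ge j_0$, let $\varphi_j(x)=x+\delta_j(x)$ be the map given by Proposition \ref{pro step} for the function $f\circ h_{j-1}$ and the parameters $\sigma_j,n_j$, and put
\[
h_j:=h_{j-1}\circ\varphi_j.
\]
By \eqref{eq bounds delta}, we have
\begin{equation}\label{eq bounds delta_j}
|\delta_j|\le2^{-j},\qquad\delta_j'\ll b_j,\qquad\delta_j''\ll2^jb_j^2,\qquad\rho^{-1}\le\varphi_j'\le\rho.
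\end{equation}
In the rest of this section, implied constants may depend on $f$.

\subsection{Proof of Theorem \ref{thm AC}}
The theorem follows from the next two propositions.

\begin{pro}\label{pro moments}
We have $\|(\log h_j')'\|_\infty\ll2^jb_j^2$. Moreover, for every real $p$,
\[
\sup_j\int_\T h_j'(x)^p\,dx<\infty.
\]
\end{pro}

\begin{pro}\label{pro oscillation}
For $j\ge j_0$, we have $\|\beta_{2\sigma_j}(f\circ h_{j-1})\|_3\ll b_j^{3/5}$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm AC}]
Put $u_j:=h_j^{-1}=\varphi_j^{-1}\circ u_{j-1}$. By \eqref{eq bounds delta_j},
\[
|h_j-h_{j-1}|\le(\rho/2)^j,\qquad|u_j-u_{j-1}|\le2^{-j}.
\]
Hence $h_j$ and $u_j$ converge uniformly to mutually inverse homeomorphisms $h$ and $u$. Since $\int(u_j')^p=\int(h_j')^{1-p}$, Proposition \ref{pro moments} shows that $h_j'$ and $u_j'$ are bounded in $L^p$ for all $p<\infty$. It follows that $h$ and $u$ are absolutely continuous with derivatives in all these spaces, and that $u_j'\to u'$ weakly in $L^2$. Therefore, for each $k$,
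\[
c_j(k):=\widehat{f\circ h_j}(k)=\int_\T f(y)e(-ku_j(y))u_j'(y)\,dy\ \longrightarrow\ \widehat{f\circ h}(k).
\]

We have $n_j^{-1/2}\le2^{-j/2}b_j^{-1/2}$ and $L(k/n_j)\ll(1+2^{-j}|k|)\sqrt{\log(1/b_j)}$. Thus Propositions \ref{pro step} and \ref{pro oscillation} give
\begin{equation}\label{eq recursion}
\big|c_j(k)-\mu(2^{-j}k)c_{j-1}(k)\big|\ll\eta_j2^{-j/2}\big(1+2^{-j}|k|\big)^2,
\end{equation}
where $\eta_j:=b_j^{1/10}\sqrt{\log(1/b_j)}$ tends to $0$.

Let $2^J\le|k|<2^{J+1}$ with $J>j_0$. By \eqref{eq Bessel}, for $j\le J$ we have
\[
\prod_{j<i\le J}|\mu(2^{-i}k)|\le2^{-(J-j)(J-j-1)/4}.
\]
Iterating \eqref{eq recursion}, and using $|\mu|\le1$ for the factors with $i>J$, we deduce that
\begin{align*}
2^{J/2}\big|\widehat{f\circ h}(k)\big|
&\ll2^{J/2-(J-j_0)^2/4}+\sum_{j_0\le j\le J}\eta_j\,2^{5(J-j)/2-(J-j)(J-j-1)/4}+\sum_{j>J}\eta_j2^{-(j-J)/2}\\
&\ll2^{J/2-(J-j_0)^2/4}+\sum_{j\ge j_0}\eta_j2^{-|J-j|/2}.
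\end{align*}
The right-hand side tends to $0$ as $J\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{pro moments}}
\begin{proof}
Put $D_j:=\|(\log h_j')'\|_\infty$. Since $\log h_j'=(\log h_{j-1}')\circ\varphi_j+\log\varphi_j'$, the bounds \eqref{eq bounds delta_j} give $D_j\le\rho D_{j-1}+O(2^jb_j^2)$. By \eqref{eq b_j},
\[
D_j\ll\sum_{j_0\le i\le j}\rho^{j-i}2^ib_i^2\le2^jb_j^2\sum_{i\le j}(\rho^3/2)^{j-i}\ll2^jb_j^2.
\]

Now let $W:=(h_{j-1}')^p$, so that $W'\ll_p2^jb_j^2W$. Taylor's formula gives
\[
(\varphi_j')^p=\varphi_j'+(p-1)\delta_j'+O_p(b_j^2).
\]
We multiply by $W\circ\varphi_j$ and integrate over $\T$. The first term contributes $\int W$, and the last one $O_p(b_j^2\int W)$. For the second term, integration by parts gives
\[
\int_\T(W\circ\varphi_j)\,\delta_j'=-\int_\T(W'\circ\varphi_j)\,\varphi_j'\,\delta_j\ll_pb_j^2\int_\T W.
\]
Hence $\int(h_j')^p\le(1+O_p(b_j^2))\int(h_{j-1}')^p$, and we conclude since $\sum b_j^2$ converges.
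\end{proof}

\subsection{Proof of Proposition \ref{pro oscillation}}
\begin{proof}
We may assume that $j$ is large. Write $H=h_{j-1}$, $\sigma=\sigma_j$ and $b=b_j$. Fix $x$ and put $s=H'(x)$. By Proposition \ref{pro moments}, we have $H'=s(1+O(b^2))$ on $[x-2\sigma,x+2\sigma]$. In particular, $H$ maps this interval into $[H(x)-4\sigma s,H(x)+4\sigma s]$. For any subinterval $J$ and any $|c|\le2$, we also have
\[
\int_J(f\circ H-c)=\frac1s\int_{H(J)}(f-c)+O(\sigma b^2).
\]
It follows that
\begin{equation}\label{eq transfer}
\beta_{2\sigma}(f\circ H)(x)\le2\beta_{4\sigma s}f(H(x))+O(b^2).
\end{equation}

Let $M:=b^{-1/10}$ and $G:=\{x:M^{-1}\le H'(x)\le M\}$. Proposition \ref{pro moments} with $p=\pm20$ shows that the complement of $G$ has measure $O(b^2)$. For $x\in G$, choose the integer $i$ with $2^{-i-1}<4\sigma s\le2^{-i}$. Then $2^{|i-j|}\le8M$ and $\beta_{4\sigma s}f\le2\beta_{2^{-i}}f$. Moreover $i\ge0$, because $M\le(j+1)^{1/10}$ and $j$ is large. For each such $i$, a change of variable and \eqref{eq b_j} give
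\[
\int_G\beta_{2^{-i}}f(H(x))^2\,dx\le Me_i^2\le M\rho^{2|i-j|}b^2\ll M^{6/5}b^2.
\]
There are $O(\log 2M)$ possible values of $i$. By \eqref{eq transfer}, we obtain
\[
\|\beta_{2\sigma}(f\circ H)\|_2^2\ll M^2b^2=b^{9/5}.
\]
Since $\beta_{2\sigma}(f\circ H)\le2$, the same bound holds for the cube of its $L^3$ norm.
\end{proof}

\section{Decay after a smooth change of variable}\label{sec smooth}

\subsection{Preliminary lemma}
Let $h$ be a diffeomorphism whose inverse $u$ satisfies $u'\le2$. For an interval $I\subset[0,1)$ and a real number $k$, we put
\[
F_I(k):=\int_If(y)u'(y)e(-ku(y))\,dy.
\]
Then $|F_I(k)|\le2|I|$, and $F_{[0,1)}(k)=\widehat{f\circ h}(k)$ for $k\in\Z$.

Let $R\ge2$ be a power of $2$, let $m\ge2$ be an integer and let $0<\lambda<1$. Every $R$-adic interval $I=[aR^{-n},(a+1)R^{-n})\subset[0,1)$ has $R$ children of length $|I|/R$. We say that $I$ is \emph{broad} at $k$ if it has $m$ children $I_1,\dots,I_m$, at mutual distance at least $|I|/R$ on $\T$, such that $|F_{I_l}(k)|>\lambda$ for all $l$. The following is a simple form of the decomposition of Bourgain and Guth \cite{BG11}.

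\begin{lem}\label{lem broad}
Let $k\in\Z$, and let $\varepsilon>0$ satisfy $2m\le R^\varepsilon$. If no $R$-adic interval of length at least $\lambda$ is broad at $k$, then $|\widehat{f\circ h}(k)|\le4mR\lambda^{1-\varepsilon}$.
\end{lem}

\begin{proof}
Let $M_n$ be the maximum of $|F_I(k)|$ over the $R$-adic intervals of length $R^{-n}$, and let $N$ be the least integer with $R^{-N}<\lambda$. Among any $2m-1$ children of an interval, there are $m$ whose positions have the same parity, and these have the required separation. Hence an interval which is not broad has at most $2m-2$ children $I'$ with $|F_{I'}(k)|>\lambda$. For $n<N$, this gives $M_n\le2mM_{n+1}+R\lambda$, and so
\[
M_n+R\lambda\le2m(M_{n+1}+R\lambda).
\]
Since $M_N\le2\lambda$ and $(2m)^{N-1}\le R^{\varepsilon(N-1)}\le\lambda^{-\varepsilon}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm analytic}}
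Here $u=u_t$ is given by \eqref{def u_t}, so that $F_I(k)$ depends on $t\in D$.

\begin{pro}\label{pro trilinear}
Let $I_1,I_2,I_3\subset[0,1)$ be intervals of length $d$, at mutual distance at least $d$ on $\T$, and contained in an interval of length $\ell\le 1$. For $K\ge1/\ell$, we have
\[
\int_D\ \sup_{K\le|k|\le2K}\big|F_{I_1}(k)F_{I_2}(k)F_{I_3}(k)\big|^2\,dt\ll\ell K^{-2}.
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm analytic}]
Fix $0<\varepsilon<1/3$, take $m=3$, and choose $R$ with $R^\varepsilon\ge6$. Let $K\geq 2$ be a power of $2$ and put $\lambda=K^{-1/3+\varepsilon}$. For each $\ell=R^{-n}\ge\lambda$, there are $1/\ell$ intervals of length $\ell$, and each has at most $R^3$ triples of children. By Proposition \ref{pro trilinear} and Markov's inequality, the set of $t$ for which some interval of length at least $\lambda$ is broad at some $k$ with $K\le|k|\le2K$ has measure
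\[
\ll R^3K^{-2}\lambda^{-6}\log K=R^3K^{-6\varepsilon}\log K.
\]
This is summable over powers of $2$. By the Borel--Cantelli lemma and Lemma \ref{lem broad}, we have $\widehat{f\circ h_t}(k)=O(|k|^{-1/3+2\varepsilon})$ for almost all $t$. It remains to let $\varepsilon$ tend to $0$ along a sequence.
\end{proof}

The proof of the proposition uses the change of variables by sums of points on a curve, which is classical in Fourier restriction theory (see \cite{Chr85}). Our curve is a helix.

\begin{proof}[Proof of Proposition \ref{pro trilinear}]
On $Q:=I_1\times I_2\times I_3$, we define
\[
\Psi(y):=\sum_{l=1}^3\big(y_l,\cos2\pi y_l,\sin2\pi y_l\big)\in\R^3.
\]
Write $z_l=e(y_l)$. The value $\Psi(y)$ determines $z_1+z_2+z_3$ and $z_1z_2z_3$, and hence also
\[
z_1z_2+z_2z_3+z_3z_1=z_1z_2z_3\,\overline{(z_1+z_2+z_3)}.
\]
It therefore determines the set $\{z_1,z_2,z_3\}$, so $\Psi$ is injective on $Q$. Its Jacobian satisfies
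\[
|\det\Psi'(y)|=16\pi^2\prod_{l<l'}|\sin\pi(y_l-y_{l'})|\gg d^3.
\]
For a bounded function $G$ on $Q$, put $TG(\xi):=\int_QG(y)e(-\xi\cdot\Psi(y))\,dy$. Plancherel's theorem gives
\[
\int_{\R^3}|TG(\xi)|^2\,d\xi=\int_Q\frac{|G(y)|^2}{|\det\Psi'(y)|}\,dy\ll\|G\|_\infty^2.
\]
The map $(k,t)\mapsto(k,kt)$ has Jacobian $k^2$. Hence
\begin{equation}\label{eq Plancherel}
\int_D\int_{K\le|k|\le2K}|TG(k,kt)|^2\,dk\,dt\ll K^{-2}\|G\|_\infty^2.
\end{equation}

Fix $y_0\in I_1$, and put $P(k,t):=e(3ku_t(y_0))F_{I_1}(k)F_{I_2}(k)F_{I_3}(k)$. The product $\prod_lf(y_l)u_t'(y_l)$ is a polynomial of degree at most $3$ in $t$, whose coefficients are bounded functions of $y$. Differentiating $P$ in $k$ introduces the further factor $-2\pi i\sum_l(u_t(y_l)-u_t(y_0))$, which is affine in $t$ with coefficients of size $O(\ell)$. Applying \eqref{eq Plancherel} to each coefficient, we get
\[
\iint|P|^2\,dk\,dt\ll K^{-2},\qquad\iint|\partial_kP|^2\,dk\,dt\ll\ell^2K^{-2},
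\]
with the same domain of integration. On each of the intervals $\pm[K,2K]$, we have
\[
\sup_k|P|^2\le\frac1K\int|P|^2\,dk+2\int|P||\partial_kP|\,dk.
\]
We integrate over $D$ and conclude by the Cauchy--Schwarz inequality, since $1/K\le\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm Cr}}
Let $\psi$ be a smooth function supported in $[-1,1]$, with $\psi(s)=s$ for $|s|\le1/2$. For a dyadic interval $I\subset[0,1)$ of length at most $1/2$ and centre $y_I$, let $\psi_I$ be the $1$-periodization of $y\mapsto\psi((y-y_I)/|I|)$. Thus $\psi_I(y)=(y-y_I)/|I|$ on $I$, and $\psi_I$ vanishes at distance at least $|I|/2$ from $I$ on $\T$. We define
\[
u(y):=y+\kappa\sum_{n\ge1}\frac{2^{-nr}}{n^2}\sum_{|I|=2^{-n}}\omega_I\psi_I(y),
\]
where the $\omega_I$ are independent and uniform on $[-1,1]$. The term of index $n$ has $C^r$ norm $O(n^{-2})$. We fix $\kappa>0$ so small that $1/2\le u'\le2$ for every outcome. Then $h:=u^{-1}$ is a $C^r$ diffeomorphism.

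\begin{lem}\label{lem variance}
Let $I$ be a dyadic interval of length $2^{-n}$ with $n\ge1$, and let $k\ne0$. For any fixed values of the variables other than $\omega_I$, we have
\[
\E_{\omega_I}|F_I(k)|^2\ll n^2|I|^{2-r}/|k|.
\]
\end{lem}

\begin{proof}
On $I$ we can write $u(y)=v(y)+a\omega_I(y-y_I)$, where $a=\kappa n^{-2}|I|^{r-1}$, the function $v$ does not depend on $\omega_I$, and $|v'|\le2$. Hence
\[
|F_I(k)|\le\big|\widehat{G_1}(ka\omega_I)\big|+a\big|\widehat{G_2}(ka\omega_I)\big|,
\]
where $G_1=fv'e(-kv)\mathbf 1_I$ and $G_2=fe(-kv)\mathbf 1_I$, and the Fourier transforms are taken on $\R$. By Plancherel's theorem, the mean square is $O(|I|/(a|k|))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Cr}]
Fix $0<\varepsilon<1/3$, an integer $m\ge3/\varepsilon$, and $R$ with $R^\varepsilon\ge2m$. For $|k|\ge2$, put $\lambda=|k|^{-1/r+\varepsilon}$. Let $I$ be an $R$-adic interval of length at least $\lambda$, and let $I_1,\dots,I_m$ be children of $I$ at mutual distance at least $|I|/R$.

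We fix all the variables except $\omega_{I_1},\dots,\omega_{I_m}$. Then $F_{I_l}(k)$ depends only on $\omega_{I_l}$, so the events $|F_{I_l}(k)|>\lambda$ are independent. Since $r\ge2$ and $|I_l|\ge\lambda/R$, Lemma \ref{lem variance} shows that each has probability
\[
\ll_\varepsilon\frac{(\log|k|)^2}{|k|\lambda^r}\ll_\varepsilon|k|^{-\varepsilon}.
\]
There are $O_\varepsilon(|k|)$ choices of $I,I_1,\dots,I_m$. Hence the probability that some interval of length at least $\lambda$ is broad at $k$ is $O_\varepsilon(|k|^{1-m\varepsilon})=O_\varepsilon(|k|^{-2})$. By the Borel--Cantelli lemma and Lemma \ref{lem broad}, almost surely $\widehat{f\circ h}(k)=O(|k|^{-1/r+2\varepsilon})$. We conclude by letting $\varepsilon$ tend to $0$ along a sequence.
\end{proof}

\section{Optimality of the rates}

\subsection{Definitions}
Let $\tau$ be as in Theorem \ref{thm optimal}. We put $a_n:=2^{-n^2}$ and
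\[
\tau^*(j):=\sum_{i\ge0}2^{-|i-j|/2}\tau(2^i).
\]
Since $\tau^*(j)\to0$, we can choose integers $N_n=2^{j_n}$ such that
\begin{equation}\label{eq choice N_n}
N_{n+1}\ge N_n^2,\qquad N_n^{-1/2}+\tau\big(N_n^{1/2}\big)+\tau^*(j_n)\le a_n/n.
\end{equation}
We define $f(y):=\sum_{n\ge1}a_n\cos(2\pi N_ny)$. Uniformly in $y$, we have
\begin{equation}\label{eq decomposition f}
f(y)=S_n(y)+a_n\cos(2\pi N_ny)+o(a_n),
\end{equation}
where the sum $S_n$ of the first $n-1$ terms satisfies $|S_n|\le1$ and $S_n'\ll N_n^{1/2}$.

\subsection{Proof of Theorem \ref{thm optimal}}
\begin{proof}[Proof of (1)]
Let $x$ be a point at which $h$ is differentiable, with $p:=h'(x)\in(0,\infty)$. By \eqref{eq choice N_n} and \eqref{eq decomposition f}, uniformly for $|s|\le1$,
\[
f\big(h(x+s/N_n)\big)=S_n(h(x))+a_n\cos\big(2\pi(N_nh(x)+ps)\big)+o(a_n).
\]
For $\theta\in\T$, let $g_\theta(s):=\cos(2\pi(\theta+ps))$. The quantity $\beta_1g_\theta(0)$ is positive and continuous in $\theta$, so it has a positive minimum. Hence
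\[
\liminf_{n\to\infty}a_n^{-1}\beta_{1/N_n}(f\circ h)(x)>0.
\]
This holds on a set of positive measure. By Fatou's lemma, $\|\beta_{1/N_n}(f\circ h)\|_2\gg a_n$ for large $n$.

If $\widehat{f\circ h}(k)\ll\tau(|k|)|k|^{-1/2}$, then the $i$-th dyadic block of $f\circ h$ has $L^2$ norm $O(\tau(2^i))$. Lemma \ref{lem square} then gives $\|\beta_{1/N_n}(f\circ h)\|_2\ll\tau^*(j_n)=o(a_n)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Let $x_0$ be a point at which $h'$ attains its maximum $p$. Then $h''(x_0)=0$, and since $2\le r\le3$,
\[
h(x)=h(x_0)+p(x-x_0)+O(|x-x_0|^r).
\]
Write $N=N_n$, $k_0=\lfloor pN\rfloor$ and $\ell=cN^{-1/r}$. We fix $c>0$ so small that, for large $n$,
\begin{equation}\label{eq linear phase}
\big|Nh(x)-Nh(x_0)-k_0(x-x_0)\big|\le\frac1{100}\qquad\text{for }|x-x_0|\le\ell.
\end{equation}
Let $w$ be the $1$-periodization of $\max(0,1-|x-x_0|/\ell)$, and consider
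\[
\Lambda:=\int_\T f(h(x))\,w(x)\,e(-k_0x)\,dx.
\]

We first estimate $\Lambda$ using \eqref{eq decomposition f}. The function $(S_n\circ h)w$ has total variation $O(1+N^{1/2}\ell)$. As $\ell\gg N^{-1/2}$, its contribution is $O(N^{-1/2}\ell)=o(a_n\ell)$. The error term in \eqref{eq decomposition f} also contributes $o(a_n\ell)$. By \eqref{eq linear phase} and $\int w=\ell$, the cosine contributes at least
\[
a_n\left(\frac\ell2-\frac{2\pi\ell}{100}-O\Big(\frac1N\Big)\right)
\]
in modulus. Thus $|\Lambda|\ge a_n\ell/3$ for large $n$.

Now suppose that $\widehat{f\circ h}(k)\ll\tau(|k|)|k|^{-1/r}$. By Parseval's formula,
\[
\Lambda=\sum_{k\in\Z}\widehat{f\circ h}(k)\,\widehat w(k_0-k).
\]
The triangular function $w$ satisfies $\sum_l|\widehat w(l)|=1$ and $|\widehat w(l)|\le1/(\ell l^2)$ for $l\neq 0$. Therefore the terms with $|k|\ge k_0/2$ contribute $O(\tau(N^{1/2})\ell)$, and the remaining terms contribute
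\[
\ll\frac{N^{1-1/r}}{\ell N^2}\ll\frac1N\ll N^{-1/2}\ell.
\]
By \eqref{eq choice N_n}, we obtain $\Lambda=o(a_n\ell)$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boh35} H. Bohr, \emph{\"Uber einen Satz von J. P\'al}, Acta Sci. Math. (Szeged) \textbf{7} (1935), 129--135.

\bibitem{BG11} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{Chr85} M. Christ, \emph{On the restriction of the Fourier transform to curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc. \textbf{287} (1985), 223--238.

\bibitem{Dor85} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{Eks16} F. Ekstr\"om, \emph{Fourier dimension of random images}, Ark. Mat. \textbf{54} (2016); arXiv:1506.00961.

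\bibitem{KK83} J.-P. Kahane and Y. Katznelson, \emph{S\'eries de Fourier des fonctions born\'ees}, in Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 395--410.

\bibitem{KO22} G. Kozma and A. Olevskii, \emph{Luzin's problem on Fourier convergence and homeomorphisms}, Proc. Steklov Inst. Math. \textbf{319} (2022); arXiv:2112.00078.

\bibitem{Leb90} V. Lebedev, \emph{Change of variable and the rapidity of decrease of Fourier coefficients}, Mat. Sb. \textbf{181} (1990), 1099--1113; arXiv:1508.06673.

\bibitem{LSV86} L. Lov\'asz, J. Spencer and K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{LM15} S. Lovett and R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. \textbf{44} (2015), 1573--1582.

\bibitem{Ole81} A. Olevskii, \emph{Change of variable and absolute convergence of Fourier series}, Soviet Math. Dokl. \textbf{23} (1981), 76--79.

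\bibitem{Pal14} J. P\'al, \emph{Sur des transformations de fonctions qui font converger leurs s\'eries de Fourier}, C. R. Acad. Sci. Paris \textbf{158} (1914), 101--103.

\bibitem{Sah79} A. A. Sahakian, \emph{Integral moduli of smoothness and the Fourier coefficients of the composition of functions}, Mat. Sb. \textbf{110} (1979), 597--608.

\bibitem{Spe85} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\end{thebibliography}

\end{document}
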